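\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\setlist[enumerate,1]{label=(\roman*),font=\normalfont,leftmargin=*}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{repmain}{Theorem \ref{thm:main}}
\newtheorem*{repgh}{Theorem \ref{thm:gh}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\CM}{\mathcal{C}_M}
\newcommand{\SM}{\mathcal{S}_M}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\Var}{Var}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

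\begin{document}

\title[The space of Cauchy hypersurfaces is CAT(0)]
{Causal sets and the CAT(0) geometry of the space of Cauchy hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $L^2$-metric introduced by Monclair on the smooth spacelike Cauchy hypersurfaces of a spatially compact, globally hyperbolic spacetime. We show that its distance extends to the set $\CM$ of all Cauchy hypersurfaces and makes $\CM$ a CAT(0) space. In particular, its metric completion is CAT(0), which answers a question of Monclair. No curvature or completeness condition is needed. The key step is a scaling limit. The down-sets of a random causal set are the vertices of a CAT(0) cube complex, and we prove that these complexes, after rescaling, converge in the Gromov--Hausdorff sense to order intervals of $\CM$ as the density tends to infinity. Thus the $L^2$-distance can be recovered from the causal order and counting alone. We also express this distance through a convex variational problem for time functions.
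\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A globally hyperbolic spacetime $M$ has no preferred instant of time, but the set $\CM$ of all its Cauchy hypersurfaces is canonical, and it carries distances although $M$ itself does not. One of them is the Hausdorff-type distance $d_J$ of Lange and Peteranderl~\cite{LP}. For spatially compact, timelike geodesically complete spacetimes, Takahashi~\cite{Ta} proved that $(\CM,d_J)$ is a proper injective metric space and restated Bartnik's splitting conjecture in terms of its coarse geometry. He also showed that $(\CM,d_J)$ is never CAT(0) under the timelike convergence condition.

In this article, we study a second distance, which is of Riemannian type. Let us begin with the background. Suppose that $M$ is spatially compact, and let $\SM\subset\CM$ consist of the smooth spacelike Cauchy hypersurfaces. A tangent vector at $S\in\SM$ is a normal speed $N\in C^\infty(S)$, and the \emph{$L^2$-metric} assigns to it the squared norm $\int_S N^2\,dA$. Let $d_2(S,T)$ be the infimum of the lengths of smooth paths from $S$ to $T$.

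\begin{fact}[Monclair~\cite{Mon}]\label{fact:monclair}
The function $d_2$ is a distance on $\SM$, and the $L^2$-metric has non-positive sectional curvature.
\end{fact}

\begin{question}[{\cite[Question 1.4]{Mon}; see also~\cite[Remark 8.4]{Ta}}]\label{q:monclair}
Is $(\SM,d_2)$, or its metric completion, a CAT(0) space?
\end{question}

Fact~\ref{fact:monclair} does not answer this question, because the Cartan--Hadamard theorem is not available for such weak Riemannian metrics. The geodesic equation is a degenerate elliptic equation, and its solutions must be kept spacelike. The closest precedent is the Mabuchi metric on K\"ahler potentials. There the CAT(0) inequality was proved by Calabi and Chen~\cite{CC}, and for the completion by Darvas~\cite{Da}, on the basis of estimates for the complex Monge--Amp\`ere equation. We take a different route, in which no differential equation is solved.

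\emph{From Cauchy hypersurfaces to time functions.}
For a relatively compact open set $U\subset M$, let
\begin{equation}\label{eq:energy}
\En(U)\coloneqq\inf_\tau\int_U\frac{dV}{\abs{d\tau}},
\end{equation}
where $\tau\colon M\to[0,1]$ ranges over the functions which do not decrease along future-directed causal curves. This is the case $p=-1$ of the energy behind the $p$-d'Alembert operator used in~\cite{BGMOS,Oh}. Put $U(S,T)\coloneqq I^+(S)\cap I^-(T)$. We show in Proposition~\ref{prop:formula} that
\begin{equation}\label{eq:formula}
d_2(S,T)^2=\En(U(S,T))+\En(U(T,S))
\end{equation}
on $\SM$, and we take this as the definition of $d_2$ on $\CM$. Our main result answers Question~\ref{q:monclair} affirmatively for the completion. The causal order on $\CM$ and its intervals are recalled in Section~\ref{sec:prelim}.

\begin{repmain}
Let $(M,g)$ be a spatially compact, globally hyperbolic spacetime. Then the following hold:
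\begin{enumerate}
\item $(\CM,d_2)$ is a CAT(0) space in which $\SM$ is dense. In particular, the metric completion of $(\SM,d_2)$ is a CAT(0) space;
\item every order interval $[L,V]\subset\CM$ is compact and convex, and on it $d_2$ induces the topology of uniform convergence of graphs.
\end{enumerate}
\end{repmain}

Thus any two Cauchy hypersurfaces are joined by a unique geodesic, which depends on its endpoints in a Lipschitz way (Corollary~\ref{cor:geodesics}).

\emph{From spacetimes to cube complexes.}
The down-sets of a finite partially ordered set $P$ are the vertices of a CAT(0) cube complex $X(P)$~\cite{AOS}. An edge adds one element, and a cube adds several incomparable elements at once. We regard a down-set as the past of a discrete Cauchy hypersurface. Let $\Pi_\lambda$ be the Poisson process on $M$ of intensity $\lambda\,dV$, with the causal order. This is the standard random causal set of~\cite{BLMS}. Theorem~\ref{thm:main} is a consequence of the convergence of distances in the following result.

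\begin{repgh}
Let $\dim M=n+1$. There is a constant $c_n\in(0,\infty)$, depending only on $n$, such that for all $L\preceq V$ in $\CM$ the spaces
\[
\Bigl(X\bigl(\Pi_\lambda\cap U(L,V)\bigr),\ c_n^{-1/2}\lambda^{-\frac{n+2}{2n+2}}\,d_X\Bigr)
\]
converge to $([L,V],d_2)$ as $\lambda\to\infty$, in probability and in the Gromov--Hausdorff sense.
\end{repgh}

We add three comments. First, Theorem~\ref{thm:gh} is an $\ell^2$ counterpart of the law of large numbers for the longest chain in a causal set, which recovers the Lorentzian distance~\cite{BB,BG,Bac}. A longest chain involves a single curve, whereas the distance in $X(P)$ involves all elements of a region at once. Second, the theorem explains the sign in Fact~\ref{fact:monclair}: non-positive curvature is a property of partial orders, and it does not depend on the curvature of $g$. For the same reason, our results do not decide Bartnik's conjecture. Third, we do not prove that geodesics between smooth hypersurfaces are smooth, so we do not decide whether $\SM$ itself is CAT(0).

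Section~\ref{sec:prelim} collects notation and known results. Formula~\eqref{eq:formula} is proved in Section~\ref{sec:basic}. In Section~\ref{sec:cube}, we obtain its discrete analogue, in terms of a scheduling problem. Section~\ref{sec:flat} defines $c_n$, and Section~\ref{sec:limit} shows that the scheduling problem converges to~\eqref{eq:energy}. The two theorems are proved in Section~\ref{sec:main}, and Section~\ref{sec:remarks} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Spacetimes}

\emph{From now on, $(M,g)$ is a smooth, spatially compact, globally hyperbolic spacetime of dimension $n+1\geq2$.} For causality theory we refer to~\cite{Mi}. By~\cite{BS}, we may write
\[
M=\R\times\Sigma,\qquad g=-\beta\,dt^2+h_t,
\]
where $\Sigma$ is compact, $\beta>0$ is a smooth function, the $h_t$ are Riemannian metrics, and the level sets of $t$ are Cauchy hypersurfaces. A \emph{slab} is a set $[a,b]\times\Sigma$. Every point has arbitrarily small causally convex open neighborhoods.

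Call a covector $\xi$ \emph{positive} if it is non-negative on future-directed causal vectors, and put $\abs{\xi}\coloneqq(-g^{-1}(\xi,\xi))^{1/2}$. This is the largest number such that
\begin{equation}\label{eq:reverse}
\xi(v)\geq\abs{\xi}\,\abs{v}\qquad\text{for all future-directed timelike }v,
\end{equation}
where $\abs{v}\coloneqq(-g(v,v))^{1/2}$. Hence $\abs{\xi+\xi'}\geq\abs{\xi}+\abs{\xi'}$. A smooth function $\tau$ is \emph{temporal} on a set if $d\tau$ is positive and $\abs{d\tau}>0$ there. A function $\tau$ is \emph{isotone} if $x\leq y$ implies $\tau(x)\leq\tau(y)$.

\begin{fact}[\cite{CCr}; see also~\cite{Mi}]\label{fact:isotone}
An isotone function on $M$ is measurable and almost everywhere differentiable.
\end{fact}

Indeed, such a function is monotone in each variable in a chart whose coordinate vectors are future-directed timelike. Its differential is positive wherever it exists. So~\eqref{eq:energy} makes sense, with $1/0\coloneqq\infty$, and $\En$ is monotone under inclusion.

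\subsection{The space of Cauchy hypersurfaces}

A \emph{Cauchy hypersurface} is a set which every inextendible timelike curve meets exactly once. The following statements need no completeness assumption.

\begin{fact}[{\cite[Lemmas 3.6 and 3.9, and proof of Proposition 7.9]{Ta}}]\label{fact:graphs}
\leavevmode
\begin{enumerate}
\item Every $S\in\CM$ is the graph of a continuous function $f_S\colon\Sigma\to\R$, and $I^-(S)=\{t<f_S\}$.
\item Write $S\preceq T$ if $f_S\leq f_T$. The graphs $S\vee T$ of $\max\{f_S,f_T\}$ and $S\wedge T$ of $\min\{f_S,f_T\}$ belong to $\CM$.
\item The \emph{order interval} $[L,V]\coloneqq\{S\in\CM;\ L\preceq S\preceq V\}$ is compact for the uniform norm of the graph functions.
\item Let $A$ be open with $I^-(A)\subset A$. If every inextendible timelike curve meets both $A$ and its complement, then $\partial A\in\CM$ and $I^-(\partial A)=A$.
\end{enumerate}
\end{fact}

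Thus $U(S,T)=\{f_S<t<f_T\}$. Every smooth spacelike graph $\{t=f\}$ belongs to $\SM$. Indeed, along a future-directed inextendible timelike curve, $t-f$ runs from $-\infty$ to $\infty$ and has positive derivative at each zero.

A smooth path in $\SM$ is a smooth family $(f_s)_{s\in[0,1]}$ of functions with spacelike graphs $S_s$. Its normal speed and its energy are
\[
N=\frac{\partial_sf_s}{\abs{d(t-f_s)}},\qquad E=\int_0^1\!\int_{S_s}N^2\,dA\,ds.
\]
By the Cauchy--Schwarz inequality and reparametrization, $d_2(S,T)^2$ is the infimum of $E$ over the paths from $S$ to $T$.

\subsection{Notions from metric geometry and probability}

For points $x,y,z$ of a metric space $(X,\rho)$, put
\[
Q_{x,y}(z)\coloneqq\tfrac12\rho(z,x)^2+\tfrac12\rho(z,y)^2-\tfrac14\rho(x,y)^2\geq0.
\]

\begin{fact}[{\cite[II.1.9, II.2.2, II.3.11, II.11.1]{BH}}]\label{fact:cat}
A geodesic space is CAT(0) if and only if $\rho(z,m)^2\leq Q_{x,y}(z)$ for all $x,y,z$ and every midpoint $m$ of $x$ and $y$. In a CAT(0) space, geodesics are unique, and the distance between two affinely parametrized geodesics is a convex function. The CAT(0) property is preserved by completions, by products, and by gluing along isometric complete convex subsets.
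\end{fact}

Passing through the midpoint of $x$ and $y$, we see that any four points of a CAT(0) space satisfy
\begin{equation}\label{eq:four}
\rho(z,w)\leq Q_{x,y}(z)^{1/2}+Q_{x,y}(w)^{1/2}.
\end{equation}

We use two standard tools from probability. The Mecke formula~\cite{LaP} states that $\E\sum_{a\in\Pi}F(a,\Pi)=\int\E F(x,\Pi\cup\{x\})\,d\nu(x)$ for $F\geq0$ and a Poisson process $\Pi$ of intensity $\nu$. The Efron--Stein inequality~\cite[Section 3.1]{BLM} states that $\Var F\leq\sum_j\E(F-F_j)^2$ if $F$ is a square integrable function of independent variables and $F_j$ does not depend on the $j$-th one. We say that an event holds \emph{with high probability} if its probability tends to $1$.

\section{Basic properties of the metric $d_2$}\label{sec:basic}

In this section, we prove~\eqref{eq:formula} and compare $d_2$ with norms of graph functions. We first show that isotone functions can be smoothed.

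\begin{lemma}\label{lem:smooth}
Let $K$ be a slab and $\delta>0$. Then the following hold:
\begin{enumerate}
\item for every open $U\subset K$, there is a smooth function $\tau$, defined near $K$ and temporal on $K$, with $0<\tau<1$ on $K$ and $\int_U\abs{d\tau}^{-1}dV\leq\En(U)+\delta$;
\item for every $S\in\CM$, there is $S'\in\SM$ with $\norm{f_{S'}-f_S}_\infty\leq\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: diffeomorphisms which increase proper time.}
Let $Z$ be a compactly supported vector field equal to $e^{kt}\partial_t$ near $K$. There we have $\mathcal L_Zg=e^{kt}(\partial_tg-2k\beta\,dt^2)$, which is negative on all non-zero causal vectors over $K$ if $k$ is large. Let $\Psi$ be the flow of $Z$ for a small positive time. Then $\Psi^*g(v,v)<g(v,v)$ for all these vectors $v$.

Choose compactly supported vector fields $X_1,\dots,X_m$ which span $TM$ near $K$. Let $\Phi_w$ be the composition of $\Psi$ with the time-one flow of $\sum w_iX_i$. For small $w\in\R^m$ and $x\in K$, the map $w\mapsto\Phi_w(x)$ is a submersion, and $d\Phi_w$ maps each future-directed timelike $v\in T_xM$ to a future-directed timelike vector with $\abs{d\Phi_wv}\geq\abs v$. The maps $\Phi_w$ can be taken as $C^1$-close to the identity as we wish.

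\emph{Step 2: averaging.}
Let $\tau_0\colon M\to[0,1]$ be isotone, and let $\varrho$ be a smooth probability density supported close to $0\in\R^m$. By the submersion property,
\[
\tilde\tau(x)\coloneqq\int\tau_0(\Phi_w(x))\,\varrho(w)\,dw
\]
is smooth near $K$. Moreover, for each $x$, the function $\tau_0$ is differentiable at $\Phi_w(x)$ for almost every $w$. The difference quotients of $\tau_0\circ\Phi_w$ along a future-directed timelike curve are non-negative. Hence Fatou's lemma and~\eqref{eq:reverse} show that $d\tilde\tau$ is positive on $K$, with
\[
\abs{d\tilde\tau}(x)\geq\int\abs{d\tau_0}(\Phi_w(x))\,\varrho(w)\,dw.
\]

\emph{Step 3: conclusion.}
For $\eta>0$, the function $\tilde\tau+\eta t$ is temporal on $K$. Put $G\coloneqq(\abs{d\tau_0}+\eta\min_K\abs{dt})^{-1}$. By Jensen's inequality,
\[
\int_U\frac{dV}{\abs{d(\tilde\tau+\eta t)}}\leq\sup_{w\in\operatorname{supp}\varrho}\int_UG\circ\Phi_w\,dV.
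\]
Since $G$ is bounded and measurable, the right-hand side tends to $\int_UG\,dV\leq\int_U\abs{d\tau_0}^{-1}dV$ as the $\Phi_w$ tend to the identity in $C^1$. An affine rescaling by a factor $1-O(\eta)$ puts the values on $K$ into $(0,1)$. Choosing $\tau_0$ almost optimal, then $\eta$ small, and then the $\Phi_w$, we obtain (i).

For (ii), take a slab containing $\{\abs{t-f_S}\leq\delta\}$, and let $\tau_0$ be the indicator function of $I^+(S)$. If the $\Phi_w$ are close to the identity, then $\tilde\tau=0$ on $\{t\leq f_S-\delta\}$ and $\tilde\tau=1$ on $\{t\geq f_S+\delta\}$ within the slab. For small $\eta$, the level set $\{\tilde\tau+\eta t=1/2\}$ is the required graph.
\end{proof}

\begin{proposition}\label{prop:formula}
Formula~\eqref{eq:formula} holds for all $S,T\in\SM$.
\end{proposition}

\begin{proof}
Put $U\coloneqq U(S,T)$ and $U'\coloneqq U(T,S)$. These sets are disjoint.

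\emph{Step 1: from paths to isotone functions.}
Let $(f_s)$ be a smooth path from $S$ to $T$. The map $F(s,y)\coloneqq(f_s(y),y)$ pulls $dV$ back to $\abs N\,dA\,ds$, so the area formula gives
\begin{equation}\label{eq:area}
E=\int_M\ \sum_{F(s,y)=x}\abs{N(s,y)}\ dV(x).
\end{equation}
Let $\tau(x)$ be the first $s$ with $x\in J^-(S_s)$, and $\tau(x)\coloneqq1$ if there is none. This function is isotone. For $x=(t,y)\in U$, we have $f_{\tau(x)}(y)=t$. At a point where $\tau$ is differentiable, this gives $d(t-f_s)=\partial_sf_s\,d\tau$ with $s=\tau(x)$. Hence $\abs{d\tau}^{-1}=\abs{N(s,y)}$ is one of the terms in~\eqref{eq:area}. So $U$ contributes at least $\En(U)$ to~\eqref{eq:area}. Reversing the path, we see that $U'$ contributes at least $\En(U')$.

\emph{Step 2: from temporal functions to Lipschitz paths.}
Let $K=[a,b]\times\Sigma$ contain $S$ and $T$ in its interior. Let $\tau$ and $\tau'$ be given by Lemma~\ref{lem:smooth} (i) for $U$ and $U'$. Define $l_s(y)\in[a,b]$ by $\tau(l_s(y),y)=s$, and put $l_s(y)\coloneqq a$ or $b$ if $s$ is too small or too large for a solution to exist. Define $l'_s$ from $\tau'$ in the same way. With $\med$ denoting the median of three numbers, set
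\[
f_s\coloneqq\med(f_S,l_s,f_{S\vee T})+\med(f_{S\wedge T},l'_{1-s},f_S)-f_S.
\]
This function is Lipschitz in $(s,y)$. It equals $f_S$ for $s$ near $0$ and $f_T$ for $s$ near $1$. At every point it agrees with one of $f_S$, $f_T$, $l_s$ and $l'_{1-s}$, and at almost every point so does its differential. Hence the graphs are uniformly spacelike: $\beta\abs{d_yf_s}_{h_t}^2\leq1-c$ almost everywhere, at $t=f_s(y)$, for some $c>0$. The path sweeps out $U$ once by level sets of $\tau$ and $U'$ once by level sets of $\tau'$, and it is at rest elsewhere. Its energy is therefore
\[
\int_U\abs{d\tau}^{-1}dV+\int_{U'}\abs{d\tau'}^{-1}dV\leq\En(U)+\En(U')+2\delta.
\]

\emph{Step 3: smoothing the path.}
Mollify $f$ in $(s,y)$, using charts and a partition of unity. The approximations converge uniformly, and their differentials are bounded and converge almost everywhere. They are still uniformly spacelike, because this is a convex condition on $d_yf_s$ with continuous coefficients. By dominated convergence, their energies converge. Their endpoints converge to $f_S$ and $f_T$ in $C^1$, so they can be joined to $S$ and $T$ by linear paths whose lengths tend to $0$. Thus $d_2(S,T)^2\leq\En(U)+\En(U')+2\delta$.
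\end{proof}

We now define $d_2$ on $\CM$ by~\eqref{eq:formula}. The triangle inequality will be verified in Section~\ref{sec:main}.

\begin{lemma}\label{lem:compare}
For every slab $K$, there is $C>0$ such that $\En(U)\leq C\vol(U)$ for all open $U\subset K$, and
\[
C^{-1}\norm{f_S-f_T}_{L^2}^2\leq d_2(S,T)^2\leq C\norm{f_S-f_T}_{L^1}
\]
for all $S,T\in\CM$ contained in $K$. The norms refer to a fixed smooth measure on $\Sigma$.
\end{lemma}

\begin{proof}
For the upper bounds, take for $\tau$ a truncated affine function of $t$. For the lower bound, let $\tau\colon M\to[0,1]$ be isotone. By~\eqref{eq:reverse}, $\abs{d\tau}\leq\beta^{-1/2}\partial_t\tau$, and $\int\partial_t\tau\,dt\leq1$ on almost every vertical line. By the Cauchy--Schwarz inequality, $\int_{f_S}^{f_T}(\partial_t\tau)^{-1}dt\geq(f_T-f_S)^2$ where $f_S<f_T$. Now integrate over $\Sigma$, and repeat with $S$ and $T$ exchanged.
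\end{proof}

\section{Cube complexes of partially ordered sets}\label{sec:cube}

In this section, $P$ is a finite partially ordered set, and its subsets carry the induced order. Let
\[
X(P)\coloneqq\{x\in[0,1]^P;\ b<a\text{ and }x_a>0\text{ imply }x_b=1\}.
\]
This is a subcomplex of the Euclidean cube, and $d_X$ denotes its length metric. Its vertices are the indicator functions of the \emph{down-sets}, that is, of the sets $D$ such that $b<a\in D$ implies $b\in D$. The next lemma is known~\cite{AOS}; we give the short argument.

\begin{lemma}\label{lem:cube}
The space $(X(P),d_X)$ is CAT(0).
\end{lemma}

\begin{proof}
We use induction on $\#P$. Let $a$ be maximal, and let $Y\subset X(P\setminus\{a\})$ be defined by $x_b=1$ for all $b<a$. Setting these coordinates equal to $1$ is a retraction onto $Y$ which does not increase lengths. By uniqueness of geodesics, $Y$ is convex. The space $X(P)$ is obtained by gluing $Y\times[0,1]$ to $X(P\setminus\{a\})$ along $Y\times\{0\}$, so Fact~\ref{fact:cat} applies.
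\end{proof}

\begin{definition}
A \emph{schedule} for $A\subset P$ is a family of intervals $I_a=[l_a,r_a]\subset[0,1]$, $a\in A$, such that $r_b\leq l_a$ whenever $b<a$. Its \emph{cost} is $\sum_{a\in A}(r_a-l_a)^{-1}$. We denote the minimal cost by $e(A)$.
\end{definition}

\begin{proposition}\label{prop:discrete}
For down-sets $D$ and $D'$, we have $d_X(D,D')^2=e(D'\setminus D)+e(D\setminus D')$.
\end{proposition}

\begin{proof}
The left-hand side is the least energy $\int_0^1\sum_a\dot x_a^2\,ds$ of a Lipschitz path from $D$ to $D'$. Choose optimal schedules for the two sets. For $a\in D'\setminus D$, raise $x_a$ linearly from $0$ to $1$ during $I_a$. For $a\in D\setminus D'$, lower $x_a$ linearly during $1-I_a$. This path stays in $X(P)$, and its energy is the sum of the two costs.

Conversely, consider any path. For $a\in D'\setminus D$, let $r_a$ be the first time with $x_a=1$, and let $l_a$ be the last earlier time with $x_a=0$. If $b<a$ in $D'\setminus D$, then $x_b=1$ on $(l_a,r_a]$, so that $r_b\leq l_a$. Hence these intervals form a schedule, and $\int\dot x_a^2\,ds\geq(r_a-l_a)^{-1}$. The reversed path gives a schedule for $D\setminus D'$ in the same way.
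\end{proof}

\begin{lemma}\label{lem:cost}
Let $A,B\subset P$. Then the following hold:
\begin{enumerate}
\item $e(A)$ does not decrease when $A$ or the order relation is enlarged;
\item if $A\cap B=\emptyset$, then $e(A\cup B)\geq e(A)+e(B)$, with equality if no element of $A$ is comparable with an element of $B$;
\item $e(A\cup B)^{1/2}\leq e(A)^{1/2}+e(B)^{1/2}$. In particular, $e(A_1\cup\dots\cup A_m)\leq m\sum_je(A_j)$;
\item $e(A)\leq2\sum_{a\in A}\nu(a)^2$, where $\nu(a)\coloneqq\#\{b\in A;\ b\leq a\}$, and a chain of $k$ elements has $e=k^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statements (i) and (ii) follow by restricting and combining schedules.

(iii) Extend an optimal schedule $I^A$ for $A$ to $A\cup B$ by giving each $a\notin A$ the one-point interval at $\max(\{0\}\cup\{r_b;\ b\in A,\ b<a\})$. By transitivity, the constraints still hold. Extend $I^B$ likewise. For $0<\theta<1$, the intervals $\theta I^A_a+(1-\theta)I^B_a$ form a schedule of cost at most $e(A)/\theta+e(B)/(1-\theta)$. Now minimize over $\theta$.

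(iv) Take $I_a=[1-1/\nu(a),\,1-1/(\nu(a)+1)]$. The formula for a chain follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Causal sets in small boxes}\label{sec:flat}

In this section, we compute the cost of a random causal set in a wide box. Let $\Pi$ be the Poisson process of unit intensity in Minkowski space $\R^{1,n}$. For bounded Borel sets $A\subset\R^{1,n}$ and relatively compact Borel sets $A\subset M$, respectively, we write
\[
e_0(A)\coloneqq e(\Pi\cap A),\qquad e_\lambda(A)\coloneqq\lambda^{-\frac{n+2}{n+1}}\,e(\Pi_\lambda\cap A).
\]

\begin{lemma}\label{lem:apriori}
The following hold:
\begin{enumerate}
\item $\E\,e_0(A)\leq Ch\vol(A)$ for $A\subset[0,h]\times\R^n$ and $h\geq1$, where $C$ depends only on $n$;
\item $\E\,e_\lambda(A)\leq C_K\vol(A)$ for $A$ in a slab $K$ and $\lambda\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Cut $A$ into $m\leq2h$ horizontal layers $A_j$ of thickness at most $1$. Within a layer, the causal past of a point has bounded volume. By Lemma~\ref{lem:cost} (iv) and the Mecke formula, $\E\,e_0(A_j)\leq C\vol(A_j)$. Now apply Lemma~\ref{lem:cost} (iii).

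(ii) Use $m\leq C\lambda^{1/(n+1)}$ layers of $t$-thickness at most $\lambda^{-1/(n+1)}$. Within a layer, the past of a point has volume at most $C/\lambda$. Hence $\E\,e(\Pi_\lambda\cap A_j)\leq C\lambda\vol(A_j)$, and we conclude as before.
\end{proof}

Let $B(h,L)\coloneqq(0,h)\times(0,L)^n\subset\R^{1,n}$.

\begin{proposition}\label{prop:constant}
There is $c_n\in(0,\infty)$ with the following property. For every $\delta>0$ and every sufficiently large $\kappa$,
\[
\abs*{\frac{e_0(B(h,\kappa h))}{h\vol B(h,\kappa h)}-c_n}\leq\delta
\]
holds with high probability as $h\to\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1: the constant.}
Put $\varphi(h,L)\coloneqq L^{-n}\,\E\,e_0(B(h,L))$ for $h\geq1$. By Lemma~\ref{lem:apriori}, $\varphi(h,L)\leq Ch^2$. Packing a large box with copies of a smaller one and using Lemma~\ref{lem:cost} (i) and (ii), we see that
\[
\varphi(h)\coloneqq\lim_{L\to\infty}\varphi(h,L)=\sup_L\varphi(h,L)
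\]
exists. By Lemma~\ref{lem:cost} (iii) and Minkowski's inequality, the non-decreasing function $\varphi(h)^{1/2}$ is subadditive. Hence $c_n\coloneqq\lim_{h\to\infty}\varphi(h)/h^2$ exists and is finite.

The box $B(h,1)$ contains $\lfloor h/(1+\sqrt n)\rfloor$ unit cubes, each in the causal future of the previous one. One point from each occupied cube gives a chain. By Lemma~\ref{lem:cost} (iv), $\varphi(h,1)\geq ch^2$ for large $h$ and some $c>0$. Thus $c_n>0$.

\emph{Step 2: the effect of the sides.}
The box $B(h,j(L+h))$ contains $j^n$ copies of $B(h,L)$ separated by spatial gaps of width $h$. Points in different copies are incomparable, and the gaps occupy at most a fraction $nh/L$ of the volume. We apply Lemma~\ref{lem:cost} (ii), (iii) and Lemma~\ref{lem:apriori} (i), and let $j\to\infty$. This gives
\begin{equation}\label{eq:sides}
\varphi(h,L)^{1/2}\leq\varphi(h)^{1/2}\leq\varphi(h,L)^{1/2}+Ch\,(h/L)^{1/2}.
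\end{equation}
So $\varphi(h,\kappa h)/h^2$ is within $\delta/2$ of $c_n$ when $\kappa$ and $h$ are large.

\emph{Step 3: concentration.}
Let $F\coloneqq e_0(B(h,L))^{1/2}$. Cut the box into $\lceil h\rceil$ layers $A_j$ of thickness at most $1$, and let $F_j$ be the value of $F$ after the points in $A_j$ are deleted. By Lemma~\ref{lem:cost} (i) and (iii), $0\leq F-F_j\leq e_0(A_j)^{1/2}$. The Efron--Stein inequality and Lemma~\ref{lem:apriori} (i) give $\Var F\leq ChL^n$. Thus $F/(hL^{n/2})$ has variance $O(1/h)$ and second moment $\varphi(h,L)/h^2$. The claim follows from Step~2 and Chebyshev's inequality.
\end{proof}

We transfer this result to $M$. A chart $(x^0,\dots,x^n)$ is \emph{$\eta$-flat} if its domain is causally convex, $\partial_0$ is future-directed, and the coefficients of $g$ differ from those of the Minkowski metric by at most $\eta$. A \emph{$\kappa$-box of height $h$} is an open coordinate box, with closure in the domain, whose sides are $h$ in the $x^0$-direction and $\kappa h$ in the other directions.

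\begin{lemma}\label{lem:box}
For every $\delta>0$, there are $\kappa\geq1/\delta$ and $\eta>0$ with the following properties. In an $\eta$-flat chart, causal curves have coordinate speed less than $2$. Moreover, every $\kappa$-box $B$ of height $h$ in such a chart satisfies
\[
(c_n-\delta)\,h\vol(B)\leq e_\lambda(B)\leq(c_n+\delta)\,h\vol(B)
\]
with high probability as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
By causal convexity, the causal order on $B$ lies between the orders of two flat metrics with light speeds $1\pm C\eta$. We may couple $\Pi_\lambda\cap B$ between two Poisson processes of constant coordinate intensities $(1\pm C\eta)\lambda$. By Lemma~\ref{lem:cost} (i), $e(\Pi_\lambda\cap B)$ then lies between two flat costs. Rescale the coordinates so that the light speed and the intensity become $1$. The height becomes $(1+O(\eta))\lambda^{1/(n+1)}h$ and the ratio of the sides becomes $(1+O(\eta))\kappa$. Now apply Proposition~\ref{prop:constant}.
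\end{proof}

\section{From schedules to time functions}\label{sec:limit}

In this section, we prove the key step. For the upper bound, a temporal function serves as a clock for scheduling small boxes. For the lower bound, we extract an isotone function from optimal schedules and localize at its points of differentiability, following the blow-up method of Fonseca and M\"uller~\cite{FM}.

\begin{theorem}\label{thm:limit}
For every relatively compact open set $U\subset M$, we have $e_\lambda(U)\to c_n\En(U)$ in probability as $\lambda\to\infty$.
\end{theorem}

\begin{proof}
Fix a slab $K$ containing $\overline U$ in its interior. Steps~1 and~2 give the upper bound, and Steps~3 to~5 give the lower bound.

\emph{Step 1: boxes adapted to a temporal function.}
Let $\tau$ be temporal on $K$ with $0<\tau<1$. Let $\delta>0$ be small, and take $\kappa$ and $\eta$ from Lemma~\ref{lem:box}. Each $p\in U$ lies in an $\eta$-flat chart with domain in $U$, in which $x^0=\tau/\abs{d\tau}(p)$ and $\abs{d\tau}\leq(1+\delta)\abs{d\tau}(p)$. Choose finitely many disjoint compact sets $A_i$, each contained in such a chart about a point $p_i$, with $\vol(U\setminus\bigcup_iA_i)<\delta$.

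Let $m$ be a large integer, and put $h_i\coloneqq(m\abs{d\tau}(p_i))^{-1}$. In the $i$-th chart, divide each layer $\{j/m<\tau<(j+1)/m\}$ into a grid of cells of spatial side $(\kappa+2)h_i$. At the center of every cell whose closure meets $A_i$, place a $\kappa$-box of height $h_i$. Let $W$ be the union of these boxes. For large $m$, the boxes are disjoint, $W\subset U$, and $\vol(U\setminus W)\leq C\delta$, with $C$ independent of $\delta$.

Points of different boxes in the same layer are incomparable. For boxes with the same $i$, this holds because the gaps have width $2h_i$. For different $i$, it holds because a causal curve within a layer has diameter $O(1/m)$, while the sets $A_i$ are a positive distance apart.

\emph{Step 2: the upper bound.}
There are $m$ layers. By Lemma~\ref{lem:cost} (ii), (iii) and Lemma~\ref{lem:box}, with high probability
\[
e_\lambda(W)\leq m\sum_Be_\lambda(B)\leq(c_n+\delta)\sum_B\frac{\vol(B)}{\abs{d\tau}(p_{i(B)})}\leq(c_n+\delta)(1+\delta)\int_U\frac{dV}{\abs{d\tau}}.
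\]
By Lemma~\ref{lem:apriori} (ii) and Markov's inequality, $e_\lambda(U\setminus W)\leq\delta^{1/2}$ outside an event of probability at most $C\delta^{1/2}$. We combine these bounds by Lemma~\ref{lem:cost} (iii), let $\delta\to0$, and choose $\tau$ by Lemma~\ref{lem:smooth} (i). It follows that, for every $\varepsilon>0$, we have $e_\lambda(U)\leq c_n\En(U)+\varepsilon$ with high probability.

\emph{Step 3: an outcome which is typical for all boxes.}
Suppose that the lower bound fails. Then there are $\varepsilon>0$ and $\lambda_k\to\infty$ such that each of the events
\begin{equation}\label{eq:bad}
e_{\lambda_k}(U)\leq c_n\En(U)-\varepsilon
\end{equation}
has probability at least $\varepsilon$. We realize all $\Pi_{\lambda_k}$ on one probability space.

Consider the countably many pairs $(O,r)$ such that $O$ is a finite union of members of a fixed countable base of relatively compact open sets, $r$ is rational, and $e_\lambda(O)\geq r$ with high probability. By the Borel--Cantelli lemma and a diagonal argument, we may pass to a subsequence along which, almost surely, $\liminf_ke_{\lambda_k}(O)\geq r$ for all these pairs. Any $\kappa$-box contains a set $O$ which contains a given slightly smaller concentric $\kappa$-box. Hence, by monotonicity, almost surely
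\begin{equation}\label{eq:typical}
\liminf_{k\to\infty}e_{\lambda_k}(B)\geq(c_n-\delta)\,h\vol(B)
\end{equation}
holds simultaneously for all small rational $\delta>0$ and all boxes $B$ as in Lemma~\ref{lem:box}. With probability at least $\varepsilon$, the event~\eqref{eq:bad} occurs for infinitely many $k$. We fix an outcome with both properties, and pass to those $k$.

\emph{Step 4: a limit measure and a limit function.}
Let $([l_a,r_a])_a$ be an optimal schedule for $\Pi_{\lambda_k}\cap U$, and define
\[
\mu_k\coloneqq\lambda_k^{-\frac{n+2}{n+1}}\sum_a\frac{\delta_a}{r_a-l_a},\qquad
\tau_k(x)\coloneqq\max\bigl(\{0\}\cup\{r_a;\ a\leq x\}\bigr),
\]
where $\delta_a$ is the Dirac mass at $a$. The mass of $\mu_k$ is $e_{\lambda_k}(U)$. The function $\tau_k\colon M\to[0,1]$ is isotone, and
\begin{equation}\label{eq:sandwich}
\tau_k(p)\leq l_a<r_a\leq\tau_k(p')\qquad\text{whenever }p\ll a\ll p'.
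\end{equation}
After passing to a subsequence, $\mu_k$ converges weakly to a measure $\mu$ of mass at most $c_n\En(U)-\varepsilon$, and $\tau_k$ converges on a countable dense set $Z$. Put
\[
\tau(x)\coloneqq\sup\{\lim_k\tau_k(z);\ z\in Z,\ z\ll x\}.
\]
Then $\tau\colon M\to[0,1]$ is isotone, and for $p\ll p'$ we have
\begin{equation}\label{eq:helly}
\tau(p)\leq\liminf_k\tau_k(p'),\qquad\limsup_k\tau_k(p)\leq\tau(p').
\end{equation}

\emph{Step 5: the density of $\mu$.}
Let $x\in U$ be a point at which $\tau$ is differentiable, and put $u\coloneqq\abs{d\tau}(x)$. Fix a small rational $\delta>0$, with $\kappa$ and $\eta$ as in Lemma~\ref{lem:box}. Choose an $\eta$-flat chart centered at $x$ such that the linear function $d\tau(x)$ oscillates by at most $(u+\delta)h$ on the centered $\kappa$-box $B_h$ of height $h$. If $d\tau(x)$ is timelike, we use its rest frame. If it is null, we use a boost which makes all its components small. If it vanishes, any frame will do.

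For small $h$, we have $\overline{B_h}\subset U$, and $\tau$ oscillates by at most $(u+2\delta)h$ on some neighborhood of $\overline{B_h}$. Cover $\overline{B_h}$ by finitely many sets $I^+(p_2)\cap I^-(p_3)$, where $p_1\ll p_2\ll p_3\ll p_4$ are points of this neighborhood. By~\eqref{eq:sandwich} and~\eqref{eq:helly}, for large $k$, all intervals $[l_a,r_a]$ with $a\in B_h$ lie in one interval of length $(u+3\delta)h$. Stretching that interval to $[0,1]$ gives a schedule for $\Pi_{\lambda_k}\cap B_h$. Hence
\[
\mu_k(B_h)\geq\frac{e_{\lambda_k}(B_h)}{(u+3\delta)h}.
\]
By weak convergence and~\eqref{eq:typical}, we obtain
\[
\mu(\overline{B_h})\geq\frac{c_n-\delta}{u+3\delta}\,\vol(B_h).
\]
The boxes $B_h$ shrink to $x$ with bounded eccentricity. By the Lebesgue differentiation theorem~\cite[Chapter 7]{Ru}, whose exceptional set does not depend on the shrinking family, the absolutely continuous part of $\mu$ has density at least $(c_n-\delta)/(u+3\delta)$ at almost every such $x$. Letting $\delta\to0$ and using Fact~\ref{fact:isotone}, we conclude that
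\[
\mu(U)\geq c_n\int_U\frac{dV}{\abs{d\tau}}\geq c_n\En(U).
\]
This contradicts the bound on the mass of $\mu$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:gh}}\label{sec:main}

For $L\preceq V$ in $\CM$, let $P_\lambda\coloneqq\Pi_\lambda\cap U(L,V)$, and let
\[
\rho_\lambda\coloneqq c_n^{-1/2}\lambda^{-\frac{n+2}{2n+2}}\,d_X
\]
be the rescaled distance on $X(P_\lambda)$. Each $S\in[L,V]$ determines a down-set $D(S)\coloneqq P_\lambda\cap I^-(S)$. Since graphs have volume zero, $D(T)\setminus D(S)=\Pi_\lambda\cap U(S,T)$ almost surely. By Proposition~\ref{prop:discrete} and Theorem~\ref{thm:limit},
\begin{equation}\label{eq:converge}
\rho_\lambda(D(S),D(T))\longrightarrow d_2(S,T)\qquad\text{in probability, for all }S,T\in[L,V].
\end{equation}

\begin{theorem}\label{thm:main}
Let $(M,g)$ be a spatially compact, globally hyperbolic spacetime. Then the following hold:
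\begin{enumerate}
\item $(\CM,d_2)$ is a CAT(0) space in which $\SM$ is dense. In particular, the metric completion of $(\SM,d_2)$ is a CAT(0) space;
\item every order interval $[L,V]\subset\CM$ is compact and convex, and on it $d_2$ induces the topology of uniform convergence of graphs.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the metric and its topology.}
Any four Cauchy hypersurfaces lie in a common order interval. By Lemma~\ref{lem:cube} and~\eqref{eq:converge}, $d_2$ satisfies the triangle inequality and~\eqref{eq:four}. By Lemma~\ref{lem:compare}, it is a metric, and uniform convergence of graphs implies convergence in $d_2$. Hence $\SM$ is dense by Lemma~\ref{lem:smooth} (ii). By Fact~\ref{fact:graphs} (iii), each order interval is compact for $d_2$, and the two topologies agree on it.

\emph{Step 2: geodesics.}
Since $\SM$ is a dense length space, any two points of $\CM$ have approximate midpoints. The map $R(S)\coloneqq(S\vee L)\wedge V$ is a retraction of $\CM$ onto $[L,V]$. It satisfies $U(R(S),R(T))\subset U(S,T)$, so it is $1$-Lipschitz by~\eqref{eq:formula}. Therefore any two points of $[L,V]$ have approximate midpoints in $[L,V]$. Being compact, $[L,V]$ is a geodesic space. Hence so is $\CM$.

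\emph{Step 3: the curvature bound.}
Let $w$ be a midpoint of $x,y\in\CM$. Then $Q_{x,y}(w)=0$, and~\eqref{eq:four} gives $d_2(z,w)^2\leq Q_{x,y}(z)$ for all $z\in\CM$. By Fact~\ref{fact:cat}, $\CM$ and its completion are CAT(0). This completion is also the completion of $\SM$. Finally, geodesics are unique, so order intervals are convex by Step~2.
\end{proof}

\begin{theorem}\label{thm:gh}
Let $\dim M=n+1$, and let $c_n$ be the constant of Proposition~\ref{prop:constant}. For all $L\preceq V$ in $\CM$, the spaces $(X(P_\lambda),\rho_\lambda)$ converge to $([L,V],d_2)$ as $\lambda\to\infty$, in probability and in the Gromov--Hausdorff sense.
\end{theorem}

\begin{proof}
Let $0<\delta<1$; the constants below do not depend on $\delta$. Choose a finite $\delta$-net $S_1,\dots,S_r$ of $[L,V]$ for the uniform norm. By Lemma~\ref{lem:compare}, it is a $C\delta^{1/2}$-net for $d_2$. By~\eqref{eq:converge}, it suffices to show that the vertices $D(S_j)$ form a $C\delta^{1/2}$-net of $(X(P_\lambda),\rho_\lambda)$ with high probability.

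Put $O_j\coloneqq\{\abs{t-f_{S_j}}<2\delta\}$. By Theorem~\ref{thm:limit} and Lemma~\ref{lem:compare}, with high probability $e_\lambda(O_j)\leq C\delta$ for all $j$. Let $D\subset P_\lambda$ be any down-set. By Fact~\ref{fact:graphs} (iv), the set $S\coloneqq\partial(I^-(D)\cup I^-(L))$ belongs to $[L,V]$, and
\[
P_\lambda\cap I^-(S)\subset D\subset P_\lambda\cap J^-(S).
\]
Choose $j$ with $\norm{f_S-f_{S_j}}_\infty\leq\delta$. Then $D$ and $D(S_j)$ differ only in $O_j$. By Proposition~\ref{prop:discrete} and Lemma~\ref{lem:cost} (i), (ii), we obtain $\rho_\lambda(D,D(S_j))^2\leq e_\lambda(O_j)/c_n\leq C\delta$.

Finally, every point of $X(P_\lambda)$ lies within $d_X$-distance $(\#P_\lambda)^{1/2}$ of a vertex. With high probability $\#P_\lambda\leq C\lambda$, so the corresponding $\rho_\lambda$-distance tends to $0$.
\end{proof}

\begin{corollary}\label{cor:geodesics}
Any $S,T\in\CM$ are joined by a unique affinely parametrized $d_2$-geodesic $\gamma_{S,T}\colon[0,1]\to\CM$, and the following hold:
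\begin{enumerate}
\item $\gamma_{S,T}$ lies in $[S\wedge T,S\vee T]$, and it is non-decreasing for $\preceq$ if $S\preceq T$;
\item $d_2(\gamma_{S,T}(s),\gamma_{S',T'}(s))\leq(1-s)\,d_2(S,S')+s\,d_2(T,T')$;
\item $d_2(S,T)^2=d_2(S,S\wedge T)^2+d_2(S\wedge T,T)^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Uniqueness and (ii) follow from Fact~\ref{fact:cat}. Statement (i) follows from the convexity of $[S\wedge T,S\vee T]$ and, if $S\preceq T$, of the intervals $[S,\gamma_{S,T}(s)]$. Statement (iii) follows from~\eqref{eq:formula}, since $U(S\wedge T,T)=U(S,T)$ and $U(S\wedge T,S)=U(T,S)$.
\end{proof}

Statement (iii) is the Lorentzian analogue of the Pythagorean formula of Darvas~\cite{Da} for K\"ahler potentials.

\section{Concluding remarks}\label{sec:remarks}

The complex $X(P)$ can also be given the $\ell^1$ and $\ell^\infty$ length metrics. Between two vertices, the first counts the elements of the symmetric difference, and the second counts the elements of a longest chain in it. Their counterparts on $\CM$ are the spacetime volume between two Cauchy hypersurfaces and the distance $d_J$. So the injectivity of $d_J$ proved in~\cite{Ta} and the CAT(0) property of $d_2$ correspond to two norms on the same cube complex. This accounts for the contrast between the two metrics noted in~\cite[Remark 8.4]{Ta}.

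Several questions remain. We do not know the value of $c_n$, even for $n=1$. We do not know whether the geodesic between two disjoint smooth spacelike Cauchy hypersurfaces is smooth, which is a regularity problem for the energy in~\eqref{eq:energy}. Finally, Section~\ref{sec:cube} uses only a partial order, and the definition of $e_\lambda$ uses only an order and a measure. It would be of interest to know for which non-smooth spacetimes the rescaled costs still converge, since any such limit of distances satisfies~\eqref{eq:four}.

\end{document}
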